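\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Pricing with Signals of Unknown Reliability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller holds a private signal that equals the buyer's value with probability $\gamma$ and is otherwise an independent draw from the prior. The buyer knows $\gamma$ and the seller does not. Tang, Tao, and Wang settled the case $\gamma\in\{0,1\}$ and left mixtures open.

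We show that the value of such a signal decays only logarithmically with its reliability. For every atomless prior, a single mechanism, which never pays the buyer and does not depend on $\gamma$, extracts a $(1-o(1))/\ln(1/\gamma)$ fraction of the full surplus for all $\gamma$ at once. This is optimal in the worst case, including the leading constant. A public signal guarantees only a $\gamma$ fraction. We then characterize, prior by prior, all attainable revenue curves, up to a factor $1+\epsilon$ and an additive $O(\ln(1/\epsilon))$ times the monopoly revenue. The characterization shows that two standard obstacles to Cr\'emer--McLean surplus extraction have the same cost in this model: not knowing how strong the correlation is, and being unable to subsidize the buyer. The logarithmic guarantee extends to arbitrary signals with a calibrated mean and to all combinatorial auctions.
\end{abstract}

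\section{Introduction}

We consider a seller who has one item, one buyer, and a private prediction of the buyer's value. Classical theory gives two very different accounts of what the prediction is worth. If it is independent of the value, it is worthless and a posted price is optimal~\cite{Myerson81}. If it is correlated with the value in a known way, then however weak the correlation, the seller can typically extract the full surplus~\cite{CM88,RS88,MR92}. The second conclusion rests on large side bets tuned to the exact strength of the correlation. A seller who obtains his prediction from a language model or a data broker rarely knows that strength.

Tang, Tao, and Wang~\cite{TTW26} recently proposed a way forward. The buyer knows what data she has disclosed, so she may know how reliable the prediction is even when the seller does not. In their model the signal is either \emph{accurate} (equal to the value) or \emph{hallucinatory} (an independent draw from the prior). They determine the exact tradeoff between the revenues in these two regimes. Their first open direction is to allow arbitrary mixtures of the two, as in the model of Lobel, Moreira, and Mouchtaki~\cite{LMM25}. This leads to our question:
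\begin{quote}
What is a signal worth if it is right only some of the time, and the seller does not know how often?
\end{quote}
One might expect revenue to interpolate linearly between the two regimes, so that a signal that is right with probability $\gamma$ is worth a $\gamma$ fraction of the surplus. We show that the correct fraction is $1/\ln(1/\gamma)$, and we identify the mechanisms that are optimal for each prior.

\subsection{Our Model}

The buyer's value $v$ is drawn from a commonly known atomless prior $F$ with finite mean $\mu$, which is the \emph{full surplus}. Let $\opt$ be the monopoly revenue of $F$, and let $K=\mu/\opt\ge1$. The seller privately observes a signal $s$. It equals $v$ with probability $\gamma$, and otherwise it is an independent draw from $F$. We call $\gamma\in[0,1]$ the \emph{reliability} and write $L=\ln(1/\gamma)$.

The buyer knows $v$ and $\gamma$ but not $s$. As in~\cite{TTW26}, she is risk neutral and decides whether to participate before seeing $s$. A mechanism $M$ therefore has a \emph{revenue curve} $\gamma\mapsto\Rev_\gamma(M)$. Following~\cite{TTW26}, $M$ is \emph{$C$-consistent} if every buyer pays at least $Cv$ when $\gamma=1$, and \emph{$R$-robust} if $\Rev_0(M)\ge R\cdot\opt$.

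\paragraph{Public signal.}
If $s$ is revealed, the seller faces the posterior $\gamma\delta_s+(1-\gamma)F$. Even if he knows $\gamma$, he earns at most $\gamma\mu+(1-\gamma)\opt$. Since $K$ can be arbitrarily large, he can guarantee only a $\gamma$ fraction of the surplus.

\paragraph{Private signal with known reliability.}
A seller who knows $\gamma>0$ can offer the item at the concealed price $\mu+(s-\mu)/\gamma$. Its conditional expectation is exactly $v$, so he earns $\mu$. This is the Cr\'emer--McLean mechanism for our model. It pays the buyer large subsidies, and it can lose an amount of order $\mu/\gamma$ if the signal turns out to be accurate.

\paragraph{Safe mechanisms.}
A mechanism is \emph{subsidy-free} if the buyer's payment is never negative. We call it \emph{safe} if it is subsidy-free or satisfies $\Rev_1\ge0$. Any mechanism with a nonnegative revenue guarantee over a range of reliabilities that includes $\gamma=1$ is safe.

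\subsection{Our Results}

Our first theorem determines the worst-case value of an unreliable signal.

\begin{theorem}[Logarithmic Law]\label{thm:law}
Define
\[
\alpha(\gamma)\triangleq\max_{0<\delta<1}\ \frac{(1-\delta)^2}{\ln(1+1/\gamma)+2\ln(1/\delta)+2},
\]
so that $1/\alpha(\gamma)\le L+2\ln L+O(1)$ as $\gamma\to0$.
\begin{itemize}
\item (Achievability) For every $F$ there is a subsidy-free, $1$-consistent mechanism, independent of $\gamma$, with $\Rev_\gamma\ge\alpha(\gamma)\,\mu$ for all $\gamma\in(0,1]$.
\item (Optimality) For every sufficiently small $\gamma>0$ there is a prior $F$ for which every safe mechanism has
\[
\Rev_\gamma\le\frac{\mu}{L-4\ln L-O(1)}.
\]
The same bound holds for every mechanism with $\Rev_1\ge-\mu/(\gamma L^6)$.
\end{itemize}
\end{theorem}

The last sentence shows how little the Cr\'emer--McLean bets can be scaled down. A seller willing to lose $\mu/\gamma$ on accurate signals can extract everything. A seller willing to lose a polylogarithmic factor less does asymptotically no better than one who never pays the buyer. The law is also compatible with the frontier of~\cite{TTW26}: for bounded priors and each $C<1$, one mechanism attains both (Proposition~\ref{prop:endpoints}).

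Our second theorem describes the attainable revenue curves for each individual prior. For a threshold $T\in[\mu,\infty]$, define the \emph{tail surplus} $W(T)\triangleq\E[v\,\ind\{v\ge T\}]$ and the curve
\[
\Phi_T(\gamma)\triangleq\gamma\mu+(1-\gamma)\,W(T)\,\ind\{\gamma(T-\mu)\ge W(T)\},
\]
with $\Phi_\infty(\gamma)=\gamma\mu$. A higher threshold extracts a smaller tail, but does so at lower reliabilities. Up to a small error, this is the only tradeoff the seller faces.

\begin{theorem}[Optimal Revenue Curves]\label{thm:frontier}
Fix any prior $F$.
\begin{itemize}
\item (Achievability) For every random threshold $T\in[\mu,\infty]$ there is a subsidy-free, $1$-consistent mechanism with $\Rev_\gamma\ge\E[\Phi_T(\gamma)]$ for all $\gamma\in[0,1]$.
\item (Optimality) For every safe mechanism $M$ and every $\epsilon\in(0,\frac12]$ there is a random threshold $T\in[\mu,\infty]$ such that, for all $\gamma\in[0,1]$,
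\[
\Rev_\gamma(M)\le(1+\epsilon)\,\E[\Phi_T(\gamma)]+O\bigl(\ln(1/\epsilon)\bigr)\cdot\opt .
\]
\end{itemize}
\end{theorem}

All implied constants are universal unless stated otherwise. For $\gamma>0$, let $T_\gamma\ge\mu$ be the unique solution of $W(T)=\gamma(T-\mu)$, and let $T_0=\infty$. Put
\[
B(\gamma)\triangleq\opt+\gamma\mu+(1-\gamma)W(T_\gamma).
\]

\begin{corollary}\label{cor:main}
The following hold for every prior $F$.
\begin{enumerate}
\item[(i)] Consider the optimal revenue of a seller who knows $\gamma$ but cannot subsidize, and the optimal revenue guarantee of a seller who can subsidize but knows only that the reliability lies in $[\gamma,1]$. Both are $\Theta(B(\gamma))$, and both are $(1+o(1))B(\gamma)$ as $B(\gamma)/\opt\to\infty$.
\item[(ii)] For a nondecreasing, right-continuous target $r:[0,1]\to[0,\infty)$, let
\[
Q(r)\triangleq\frac{r(0)}{B(0)}+\int_{(0,1]}\frac{\dd r(\gamma)}{B(\gamma)} .
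\]
If $Q(r)\le\frac12$, some mechanism has $\Rev_\gamma\ge r(\gamma)$ for all $\gamma$. If such a mechanism exists, then $Q(r)=O(1)$.
\item[(iii)] The largest fraction of the known-$\gamma$ subsidy-free optimum that one mechanism can earn at all $\gamma$ simultaneously is $\Theta(1/\ln(1+K))$.
\end{enumerate}
\end{corollary}

Part (i) gives a reason to rule out subsidies that does not appeal to the seller's budget. If the signal may be better than he thinks, subsidies gain him essentially nothing. For values in $[1,H]$, the loss in part (iii) is only $O(\log\log H)$.

\paragraph{Technical Overview.}
The proofs have two main steps.

\emph{Step 1: Using a weak signal to audit large bids.} The buyer bids her value. She pays her bid if it matches the signal, and otherwise she pays a multiple of the signal. The multiple is chosen so that a hallucination costs her exactly her bid on average. A buyer with a high value who underbids is exposed with probability $\gamma$, and then pays a multiple of her true value. If the minimum bid is about $\mu/\gamma$, this deters all underbidding. Only about $\ln(1/\gamma)$ scales of values lie between the mean and this level, and ordinary prices cover them. To avoid knowing $\gamma$, we draw the minimum bid from the density $(1-F)/\mu$.

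\emph{Step 2: Cheap options cannot be audited.} A penalty that deters a buyer of value $w$ must be charged when $s=w$. Hallucinations also take the value $w$, so the penalties attached to an option are paid for by the buyers who choose it honestly. Safety limits how much of this cost can be refunded. Consequently, the part of any menu priced below about $\opt/\gamma$ is approximately incentive compatible \emph{without} the signal, and earns only $O(\opt)$. For the rest of the menu, the largest allocation available at each price acts as the distribution function of a random threshold.

\paragraph{Arbitrary Signals and Many Buyers.}
The logarithmic guarantee does not depend on the mixture structure, on knowledge of the prior, or on having a single item. For $\gamma\in(0,1)$, let $\rho=\rho(\gamma)\in(0,1)$ solve $\rho\,(1+\ln\frac{1}{\gamma\rho})=1$. Then $1/\rho=L+\ln L+O(1)$ as $\gamma\to0$. For example, $\rho(0.01)\approx0.13$.

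\begin{theorem}\label{thm:general}
Let $\gamma\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $v,s\ge0$ have any joint distribution with $\E[s]\le\E[v]<\infty$ and $\E[s\mid\mathcal I]\ge\gamma v$, where $\mathcal I$ is the buyer's information. A subsidy-free mechanism that depends only on $\gamma$ earns at least $\rho\,\E[v]$. No mechanism guarantees a larger fraction over this class.
\item[(ii)] In any combinatorial auction, suppose that each buyer's predicted type is calibrated and is correct with probability at least $\gamma$. A mechanism that depends only on $\gamma$ earns a $\rho/(1+\rho)$ fraction of the optimal expected welfare.
\item[(iii)] Suppose instead that types have known, independent, atomless priors, and that buyer $i$ has her own unknown reliability $\gamma_i>0$. For each $\delta\in(0,1)$, one mechanism earns a $\min\{\delta,(1-\delta)\,\alpha(\min_i\gamma_i)\}$ fraction of the optimal expected welfare.
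\end{enumerate}
\end{theorem}

Section~\ref{sec:general} states the auction model precisely and proves this theorem.

\subsection{Related Work}

\paragraph{Unreliable Signals.}
The closest work is~\cite{TTW26}, from which we take the information structure, the idea of letting the buyer guess the signal, and a family of hard priors. The mixture is the truth-or-noise model of Lewis and Sappington~\cite{LS94}. Lobel, Moreira, and Mouchtaki~\cite{LMM25} use it to model machine-learned predictions of known reliability, with a focus on auctions that reveal the signal.

\paragraph{Mechanism Design with Correlated Information.}
Full surplus extraction goes back to~\cite{CM88,RS88,MR92}. It is known to be fragile under bounded transfers~\cite{DG91,Robert91,GS06} and under uncertainty about beliefs~\cite{LRS22}, and it can be restored by samples~\cite{FHHK21}. This literature mainly asks when full extraction is possible. We quantify how much can be extracted when it is not. Fu, Liaw, Lu, and Tang~\cite{FLLT18} study the value of concealing a signal under ex post individual rationality. Proposition~\ref{prop:expost} shows that the logarithmic law requires the interim notion.

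\paragraph{Pricing with Private Samples and Predictions.}
Feng, Hartline, and Li~\cite{FHL21} and Tang, Tao, and Wang~\cite{TTWinformed} charge prices that depend on a concealed sample. In particular, a concealed price proportional to the sample acts as a price proportional to its mean. Theorem~\ref{thm:general}(i) combines this observation with the log-uniform random price from robust pricing with a known mean and support~\cite{PK17,Carrasco18}, where the constant $\rho$ also arises. Adding randomized, prediction-based fees to VCG is an idea of Balcan, Prasad, and Sandholm~\cite{BPS23}. The discounting step in Lemma~\ref{lem:key} is the standard device for repairing approximate incentive compatibility, attributed to Nisan in~\cite{BBHM08}. Consistency and robustness were introduced in~\cite{LV21}.

\section{Preliminary}\label{sec:prelim}

An \emph{option} $o$ is a pair of Borel functions of the signal: an allocation probability $x_o(s)\in[0,1]$ and an $F$-integrable payment $p_o(s)$. Write
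\[
X_o\triangleq\E_{s\sim F}[x_o(s)],\qquad P_o\triangleq\E_{s\sim F}[p_o(s)],\qquad h_o(v)\triangleq v\,x_o(v)-p_o(v).
\]
A buyer of type $(v,\gamma)$ who selects $o$ has expected utility
\begin{equation}\label{eq:utility}
\gamma\,h_o(v)+(1-\gamma)(vX_o-P_o).
\end{equation}
A \emph{mechanism} is a menu of options containing the null option $x\equiv p\equiv0$, together with a utility-maximizing choice $o$ for each type under consideration. Her expected payment $\pi_\gamma(v)=\gamma p_o(v)+(1-\gamma)P_o$ is assumed to be measurable in $v$. It is at most $v$, and $\Rev_\gamma=\E[\pi_\gamma(v)]$.

Every randomized or multi-round selling procedure with commitment has this form, with one option for each strategy of the buyer. In particular, the seller may draw a mechanism at random and announce it, and the revenue curves then average. When $\gamma=0$, the pairs $(X_o,P_o)$ form an ordinary menu of lotteries, so $\Rev_0\le\opt$ by~\cite{Myerson81}.

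In our constructions, ties are broken in the seller's favor. This is not essential. If all payments are multiplied by $1-\epsilon$, every new best response has an undiscounted payment at least as large as the old one, as one sees by adding the two optimality inequalities. So a $1-\epsilon$ fraction of the revenue survives any tie-breaking rule.

Let $q(t)\triangleq\P[v\ge t]$, so that $t\,q(t)\le\opt$ for all $t$.

\begin{lemma}\label{lem:tail}
For $0<a\le b$, we have $\E[v\,\ind\{a\le v\le b\}]\le\opt\,(1+\ln(b/a))$. For $b\ge\opt$, we have
\[
\mu-W(b)\le\E[\min\{v,b\}]\le\opt\,\bigl(1+\ln(b/\opt)\bigr).
\]
\end{lemma}
\begin{proof}
The first expectation is at most $a\,q(a)+\int_a^bq(t)\dd t$. The second is at most $\opt+\int_{\opt}^bq(t)\dd t$. Now use $q(t)\le\opt/t$.
\end{proof}

\section{Mechanisms with Perfect Consistency}\label{sec:mechanisms}

This section proves the achievability parts of Theorems~\ref{thm:law} and~\ref{thm:frontier}.

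\subsection{Threshold Mechanisms}

For a threshold $T\ge\mu$, the mechanism $M_T$ offers two kinds of options.
\begin{itemize}
\item \emph{Guess $b\ge0$.} If $s=b$, the buyer receives the item and pays $b$. Otherwise there is no trade.
\item \emph{Bid $b\ge T$.} The buyer receives the item for sure. If $s=b$, she pays $b$. Otherwise she pays
\[
s+(b-\mu)\,\frac{s\,\ind\{s\ge T\}}{W(T)} .
\]
\end{itemize}
If $W(T)=0$, and in particular if $T=\infty$, only guesses are offered.

For $0<T<\mu$, we let $M_T$ be a variant of the guess-for-discount mechanism of~\cite{TTW26}. The buyer guesses the signal. The price is $s$ if she is right and $\max\{T,s\}$ if she is wrong. She sees this price and then decides whether to buy.

\begin{lemma}\label{lem:threshold}
Every $M_T$ is subsidy-free and $1$-consistent. For all $\gamma\in[0,1]$,
\[
\Rev_\gamma(M_T)\ge
\begin{cases}
\frac12\,T q(T)&\text{if }T<\mu,\\[2pt]
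\max\{Tq(T),\ \Phi_T(\gamma)\}&\text{if }T\ge\mu,
\end{cases}
\]
where $Tq(T)$ is read as $0$ for $T=\infty$.
\end{lemma}

\begin{proof}
All payments are nonnegative. Since $F$ is atomless, a hallucination matches any given report with probability zero.

\paragraph{Low thresholds.}
Let $T<\mu$. If the signal is accurate, the price is at least $v$ whatever the buyer guesses. If it is hallucinatory, her guess is irrelevant. So guessing $v$ is optimal. An accurate signal then yields revenue $v$. A hallucinatory signal yields at least
\[
T\cdot\P[v\ge T,\ v\ge s]\ge T\bigl(q(T)(1-q(T))+\tfrac12q(T)^2\bigr)\ge\tfrac12Tq(T).
\]
As $\mu\ge Tq(T)$, the bound follows for every $\gamma$.

\paragraph{High thresholds.}
Let $T\ge\mu$. Every guess gives utility zero, and guessing $v$ has expected payment $\gamma v$. This proves the lemma if $W(T)=0$, so assume $W(T)>0$. Under a hallucination, a bid $b$ costs $\mu+(b-\mu)=b$ in expectation. Hence the truthful bid, which is available when $v\ge T$, costs $v$. Any other bid $b$ costs
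\begin{equation}\label{eq:lie}
\gamma v\Bigl(1+\frac{(b-\mu)\,\ind\{v\ge T\}}{W(T)}\Bigr)+(1-\gamma)\,b .
\end{equation}

If $v<T$, then \eqref{eq:lie} is at least $v$. The buyer therefore guesses $v$ and pays $\gamma v$.

If $v\ge T$, note that \eqref{eq:lie} is nondecreasing in $b$. Let $c(v)$ be its value at $b=T$. The buyer bids and pays $\min\{v,c(v)\}$. This is at least $\gamma v+(1-\gamma)T$, which is at least both $\gamma v$ and $T$. If $\gamma(T-\mu)\ge W(T)$, then $c(v)\ge v$ and she pays $v$.

Taking expectations gives both revenue bounds. At $\gamma=1$, every type pays $v$.
\end{proof}

Drawing $T$ at random and running $M_T$ proves the achievability part of Theorem~\ref{thm:frontier}.

\subsection{One Mechanism for All Reliabilities}

\begin{proof}[Proof of Theorem~\ref{thm:law} (achievability)]
Let $M^*$ draw $T$ from the density $q(t)/\mu$ on $(0,\infty)$ and run $M_T$. Fix $\gamma\in(0,1]$ and $\delta\in(0,1)$. Put
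\[
t_\gamma=\mu(1+1/\gamma),\qquad I(t)=\int_t^\infty q(w)\dd w\le W(t),
\]
and let $k(t)=2$ for $t<\mu$ and $k(t)=1$ otherwise.

By Lemma~\ref{lem:threshold}, every threshold $t$ earns at least $tq(t)/k(t)$. A threshold $t\ge t_\gamma$ satisfies $\gamma(t-\mu)\ge\mu\ge W(t)$, so it earns at least $W(t)\ge I(t)$. Since $I'=-q$,
\begin{equation}\label{eq:star}
\mu\cdot\Rev_\gamma(M^*)\ge\int_{\delta\mu}^{t_\gamma}\frac{t\,q(t)^2}{k(t)}\dd t+\frac{I(t_\gamma)^2}{2}.
\end{equation}
Let $A=\int_{\delta\mu}^{t_\gamma}q(t)\dd t$ and $N=\int_{\delta\mu}^{t_\gamma}k(t)\dd t/t=2\ln(1/\delta)+\ln(1+1/\gamma)$. By Cauchy--Schwarz, the integral in \eqref{eq:star} is at least $A^2/N$. Also $A+I(t_\gamma)=I(\delta\mu)\ge(1-\delta)\mu$. A second application of Cauchy--Schwarz gives
\[
\mu\cdot\Rev_\gamma(M^*)\ge\frac{A^2}{N}+\frac{I(t_\gamma)^2}{2}\ge\frac{(1-\delta)^2\mu^2}{N+2}.
\]
The mechanism does not depend on $\delta$, so $\Rev_\gamma(M^*)\ge\alpha(\gamma)\mu$. The choice $\delta=1/L$ gives the asymptotic bound on $1/\alpha(\gamma)$.
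\end{proof}

\subsection{Keeping the Consistency--Robustness Frontier}

The optimal robustness under $C$-consistency is~\cite[Theorem 1.1]{TTW26}
\[
R^\star(C)=\inf_{\beta>0}\bigl[(1+\beta)-C(\beta+\beta^2)\ln(1+1/\beta)\bigr],
\]
which lies in $[\frac12,1)$ for $C\in(0,1)$. We show that the logarithmic law can be added to this guarantee at no cost. Nothing else in the paper depends on this subsection.

\begin{proposition}\label{prop:endpoints}
Fix $C\in(0,1)$. For every atomless $F$ with bounded support, there is a $C$-consistent, $R^\star(C)$-robust mechanism with $\Rev_\gamma\ge(1-o(1))\mu/L$. The $o(1)$ term tends to zero as $\gamma\to0$, uniformly in $F$.
\end{proposition}

\begin{proof}
Call an ordinary signal-free mechanism \emph{admissible} if the utility of each type $v$ is at most $(1-C)\mu+\E_{s\sim F}[(v-s)^+]$. We use two facts from~\cite[Theorem 1.1 and the proof of Lemma 4.1]{TTW26}. First, some admissible mechanism earns $R^\star(C)\,\opt$. Second, every admissible mechanism is the average over $s\sim F$ of rules $x(s,v),p(s,v)$ satisfying $s\,x(s,v)-p(s,v)\le(1-C)s$ for all $s,v$.

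Reset these rules to $x=1$ and $p=Cv$ at $s=v$. Truthful reporting then maximizes both terms of \eqref{eq:utility}. So an admissible mechanism with revenue $V$ yields a $C$-consistent mechanism with $\Rev_\gamma=\gamma C\mu+(1-\gamma)V$.

Let $\delta=(1-R^\star(C))/2\le\frac14$ and $\xi=e^{-(1-C)K}$. If $\xi>\delta$, then $K$ is bounded in terms of $C$. The mechanism from the first fact then earns at least $(1-\gamma)\mu/(2K)\ge\mu/L$ for small $\gamma$.

Now let $\xi\le\delta$. Offering the monopoly price with probability $1-\xi$ is admissible provided that $\E_s[\min\{s,v\}]\le(1-C)\mu+\xi v$ for all $v$. This is clear for $v\le\opt\le(1-C)\mu$. For larger $v$ it follows from Lemma~\ref{lem:tail} and $1+\ln a\le\xi a+\ln(1/\xi)$. Run the resulting mechanism with probability $1-\delta$, and $M^*$ otherwise. The mixture is $C$-consistent, and its robustness is at least $(1-\delta)^2\ge R^\star(C)$. Moreover,
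\[
\Rev_\gamma\ge(1-\delta)(1-\gamma)(1-\xi)\,\mu/K+\delta\,\Rev_\gamma(M^*).
\]

Fix a small $\eta>0$, and let $L$ be large in terms of $\eta$ and $C$. Suppose first that $L\ge(1-\eta)K$. Then $(1-\xi)/K\ge(1-2\eta)/L$, because either $\xi\le\eta$ or $K$ is bounded in terms of $\eta$ and $C$. With Theorem~\ref{thm:law}, this gives $\Rev_\gamma\ge(1-3\eta)\mu/L$. Suppose next that $L<(1-\eta)K$. By Lemma~\ref{lem:tail}, $I(t_\gamma)\ge\mu-\opt\,(L+2+\ln K)\ge\eta\mu/2$. Then \eqref{eq:star} gives $\Rev_\gamma\ge\delta\eta^2\mu/8\ge\mu/L$.
\end{proof}

\section{Optimal Revenue Curves (Theorems~\ref{thm:law} and~\ref{thm:frontier})}\label{sec:upper}

Section~\ref{sec:key} proves a revenue bound for arbitrary menus. Section~\ref{sec:worst} applies it to a hard prior, and Section~\ref{sec:curves} applies it to every prior. Section~\ref{sec:expost} treats ex post individual rationality.

\subsection{A Revenue Bound for Arbitrary Mechanisms}\label{sec:key}

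A \emph{rent bound} for a mechanism is an integrable function $u$ with $u(v)\ge h_o(v)$ for all values $v$ and all options $o$. The null option forces $u\ge0$. Write $S=\E[u(v)]$.

For a subsidy-free mechanism we may take $u(v)=v$. If $\Rev_1$ is finite, we may take $u(v)=v-\pi_1(v)$, because type $(v,1)$ maximizes $h_o(v)$. In that case $S=\mu-\Rev_1$. Thus every safe mechanism has a rent bound with $S\le\mu$.

If type $(v,\gamma)$ selects $o$, then
\begin{equation}\label{eq:price}
(1-\gamma)P_o\le\pi_\gamma(v)+\gamma u(v)\qquad\text{and}\qquad(1-\gamma)(P_o-v)\le\gamma u(v).
\end{equation}
The first inequality holds because $p_o(v)\ge-h_o(v)\ge-u(v)$. The second holds because \eqref{eq:utility} is nonnegative.

We summarize the menu by the nondecreasing function
\[
y(t)\triangleq\sup\{X_o:\ P_o\le t\}\in[0,1],\qquad t\ge0 .
\]

\begin{lemma}\label{lem:key}
Let $\gamma,\eta\in(0,\frac12]$ and $\tau>0$, let $J\ge0$ be an integer, and put $t_0=\tau(1+\eta^2)^{-J}$. Every mechanism with a rent bound satisfies
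\begin{align*}
\Rev_\gamma\le{}&\frac{\opt}{(1-\eta)^2}+\frac2\eta\Bigl(2t_0+\gamma\mu+\gamma(J+2)S+\frac{2\gamma\tau}{\eta^2}\Bigr)\\
&+\E\Bigl[\bigl(\tau+v\,(y(2v)-y(\tau))\bigr)\ind\{2v>\tau\}\Bigr].
\end{align*}
\end{lemma}

\begin{proof}
For an option $a$, let $d_a(v)=u(v)-h_a(v)\ge0$. Since $v$ and a hallucination have the same distribution,
\begin{equation}\label{eq:budget}
\E[d_a(v)]=S-\E_{s\sim F}[s\,x_a(s)]+P_a\le S+P_a .
\end{equation}
This is the sense in which a cheap option can carry only small penalties.

Let $t_j=t_0(1+\eta^2)^j$ for $0\le j\le J$, so that $t_J=\tau$. Fix $\xi>0$, and choose options $a_j$ with $P_{a_j}\le t_j$ and $X_{a_j}\ge y(t_j)-\xi$. Define
\[
e(v)=(\gamma+\xi)v+\gamma\sum_{j=0}^Jd_{a_j}(v).
\]
By \eqref{eq:budget} and $\sum_jt_j\le2\tau/\eta^2$,
\begin{equation}\label{eq:error}
\E[e(v)]\le(\gamma+\xi)\mu+\gamma(J+1)S+2\gamma\tau/\eta^2 .
\end{equation}

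Fix $v$, let $o$ be the option she selects, and write $\pi=\pi_\gamma(v)$. Her utility is at most $\gamma v+(1-\gamma)vX_o-\pi$. From $a_j$ she would get at least $-\gamma d_{a_j}(v)+(1-\gamma)(vX_{a_j}-P_{a_j})$. Hence, for every $j$,
\begin{equation}\label{eq:ic}
\pi\le e(v)+(1-\gamma)\bigl[v\,(X_o-y(t_j))+t_j\bigr].
\end{equation}

Let $j(v)$ be the smallest index maximizing $v\,y(t_j)-(1-\eta)t_j$. This is her best response in the signal-free menu that offers probability $y(t_j)$ at price $(1-\eta)(t_j-t_0)$. That menu contains a free option, so its revenue is at most $\opt$. Therefore
\begin{equation}\label{eq:myerson}
\E[t_{j(v)}]\le t_0+\opt/(1-\eta).
\end{equation}

We claim that
\begin{equation}\label{eq:pointwise}
\pi\le\frac{t_{j(v)}}{1-\eta}+\frac2\eta\bigl(e(v)+t_0+\gamma u(v)\bigr)+\bigl(\tau+v\,(y(2v)-y(\tau))\bigr)\ind\{2v>\tau\}.
\end{equation}
All three terms on the right are nonnegative, so we may assume $\pi>0$.

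\paragraph{Case 1: $P_o\le\tau$.}
Let $i$ be the smallest index with $P_o\le t_i$. Then $X_o\le y(t_i)$ and $t_i\le t_0+(1+\eta^2)P_o^+$. For $j=j(v)$, we have $v\,(y(t_i)-y(t_j))\le(1-\eta)(t_i-t_j)$. So the bracket in \eqref{eq:ic} is at most $(1-\eta)t_i+\eta t_j$. The first inequality in \eqref{eq:price} now gives
\[
\pi\le e(v)+t_0+(1-\eta)(1+\eta^2)\bigl(\pi+\gamma u(v)\bigr)+\eta t_j .
\]
Since $(1-\eta)(1+\eta^2)\le1-\eta(1-\eta)$, we obtain
\[
\eta(1-\eta)\,\pi\le e(v)+t_0+\gamma u(v)+\eta t_j .
\]
This implies \eqref{eq:pointwise}, as $1-\eta\ge\frac12$.

\paragraph{Case 2: $P_o>2v$.}
The second inequality in \eqref{eq:price} gives $(1-\gamma)v\le\gamma u(v)$. Hence $\pi\le v\le2\gamma u(v)$, which implies \eqref{eq:pointwise}.

\paragraph{Case 3: $\tau<P_o\le2v$.}
Here $X_o\le y(2v)$, and \eqref{eq:ic} with $j=J$ implies \eqref{eq:pointwise}.

\medskip
Take expectations in \eqref{eq:pointwise}, substitute \eqref{eq:error} and \eqref{eq:myerson}, and use $t_0/(1-\eta)\le2t_0/\eta$. Letting $\xi\to0$ proves the lemma.
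\end{proof}

\subsection{The Worst-Case Prior}\label{sec:worst}

\begin{proof}[Proof of Theorem~\ref{thm:law} (optimality)]
Let $H=1/(\gamma L^4)$, and let $F$ be the atomless prior on $[1,H]$ with
\[
q(t)=\frac{H/t-1}{H-1}.
\]
It belongs to the extremal family of~\cite{TTW26}. Since $tq(t)=(H-t)/(H-1)$ on $[1,H]$, we have $\opt=1$. Its mean is $\mu=H\ln H/(H-1)$, so $L-4\ln L\le\mu\le2L$ for small $\gamma$.

Under either hypothesis of the theorem, there is a rent bound with $S\le\mu\,(1+1/(\gamma L^6))$. Thus $\gamma S=O(L^{-5})$. Apply Lemma~\ref{lem:key} with
\[
\eta=1/L,\qquad\tau=2H,\qquad J=\Bigl\lceil\frac{\ln(2HL^2)}{\ln(1+L^{-2})}\Bigr\rceil=O(L^3).
\]
The last expectation in the lemma vanishes because $v\le H$. Each of $t_0$, $\gamma\mu$, $\gamma(J+2)S$ and $\gamma\tau/\eta^2$ is $O(L^{-2})$. Hence $\Rev_\gamma\le1+O(1/L)$, and
\[
\frac{\mu}{\max\{\Rev_\gamma,1\}}\ge\frac{L-4\ln L}{1+O(1/L)}\ge L-4\ln L-O(1).\qedhere
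\]
\end{proof}

\subsection{Arbitrary Priors}\label{sec:curves}

For a nondecreasing function $y$ with values in $[0,1]$, let $Y\in[0,\infty]$ be independent of $v$ with $\P[Y\le t]=\lim_{w\downarrow t}y(w)$. Then
\begin{equation}\label{eq:cdf}
\P[Y<t]\le y(t)\le\P[Y\le t]\qquad\text{for all }t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:frontier} (optimality)]
Rescale values so that $\opt=1$ and $\mu=K$. Take a rent bound with $S\le K$, and let $y$ and $Y$ be as above. Set $\Lambda=1+1/\epsilon$ and
\[
T=4K^3+Y\,(1+W(Y)),
\]
with $T=\infty$ when $Y=\infty$. This threshold does not depend on $\gamma$. We first record two of its properties.

\paragraph{The threshold is high enough.}
For finite $Y$, we have $T-\mu\ge3K^3+Y\,W(Y)$ and $W(T)\le W(Y)\le K$. So $\gamma(T-\mu)\ge W(T)$ whenever $\gamma\ge1/(2K^2)$ or $\gamma Y\ge1$. In either case,
\begin{equation}\label{eq:active}
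\Phi_T(\gamma)=\gamma\mu+(1-\gamma)W(T)\ge W(T).
\end{equation}
This also holds when $Y=\infty$.

\paragraph{The threshold loses little surplus.}
We claim that
\begin{equation}\label{eq:shift}
W(Y/\Lambda)\le(1+\epsilon)W(T)+O(\ln(1/\epsilon)).
\end{equation}
This is trivial for $Y=\infty$. If $K^3\le Y<\infty$, put $w=W(Y/\Lambda)$, so that $T\le Y(5+w)$. If $Y<K^3$, put $w=K$, so that $T\le(5+w)^4$. In both cases $w\ge W(Y/\Lambda)$, and Lemma~\ref{lem:tail} gives
\[
w-W(T)\le1+\ln\Lambda+4\ln(5+w).
\]
Now $4\ln(5+w)\le\frac\epsilon2(5+w)+4\ln(8/\epsilon)$. Thus $(1-\frac\epsilon2)w\le W(T)+O(\ln(1/\epsilon))$, which proves \eqref{eq:shift}.

\paragraph{High reliability: $\gamma\ge1/(2K^2)$.}
A buyer who selects $o$ pays at most $\gamma v+(1-\gamma)vX_o$. If $P_o\le\Lambda v$, then $X_o\le y(\Lambda v)$. Otherwise \eqref{eq:price} gives $(1-\gamma)v\le\epsilon\gamma u(v)$. By \eqref{eq:cdf},
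\[
\Rev_\gamma\le(1+\epsilon)\gamma\mu+(1-\gamma)\,\E[v\,y(\Lambda v)]\le(1+\epsilon)\gamma\mu+(1-\gamma)\,\E[W(Y/\Lambda)].
\]
The theorem follows for these $\gamma$ from \eqref{eq:shift} and \eqref{eq:active}.

\paragraph{Low reliability: $0<\gamma<1/(2K^2)$.}
Apply Lemma~\ref{lem:key} with $\eta=\frac12$, $\tau=1/\gamma$ and $J=\lceil L/\ln(5/4)\rceil$. Then $t_0\le1$ and $\gamma\tau=1$. Since $\gamma K\le\sqrt\gamma$,
\[
\gamma\mu+\gamma(J+2)S\le\sqrt\gamma\,(J+3)=O(1).
\]
Also $\tau\,\P[2v>\tau]\le2$. For $2v>\tau$, \eqref{eq:cdf} gives $y(2v)-y(\tau)\le\P[\tau\le Y\le2v]$. Therefore
\[
\Rev_\gamma\le O(1)+\E\bigl[W(Y/2)\,\ind\{\gamma Y\ge1\}\bigr].
\]
As $W(Y/2)\le W(Y/\Lambda)$, the theorem again follows from \eqref{eq:shift} and \eqref{eq:active}.

\medskip
Finally, $\Rev_0\le\opt$ covers $\gamma=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Since $F$ is atomless, $W$ is continuous and nonincreasing. So $T_\gamma$ is continuous and nonincreasing on $(0,1]$. For any $t\ge\mu$ we have $W(T_\gamma)\le\max\{\gamma(t-\mu),W(t)\}$, so $W(T_\gamma)\to0$ as $\gamma\to0$. Thus $B$ is continuous and nondecreasing, with $B(0)=\opt$ and $B(1)=\opt+\mu$. By the definition of $T_\gamma$,
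\[
\max_T\Phi_T(\gamma)=\Phi_{T_\gamma}(\gamma)=B(\gamma)-\opt .
\]

\emph{Part (i).} Each $\Phi_T$ is nondecreasing. Both sellers can therefore secure $\max\{\opt,B(\gamma)-\opt\}$, by using the monopoly price or $M_{T_\gamma}$. Both may be assumed to use safe mechanisms. By Theorem~\ref{thm:frontier}, both earn at most $(1+\epsilon)B(\gamma)+O(\ln(1/\epsilon))\,\opt$, for every $\epsilon\in(0,\frac12]$.

\emph{Part (ii).} Give $\mathrm{d}r$ an atom of mass $r(0)$ at $0$, and assume $Q(r)>0$. Draw $\theta$ from the probability measure $\mathrm{d}r(\theta)/(Q(r)B(\theta))$. Run the monopoly price or $M_{T_\theta}$ with equal probability. Given $\theta$, the revenue is nonnegative, and it is at least $B(\theta)/2$ whenever $\gamma\ge\theta$. Hence $\Rev_\gamma\ge r(\gamma)/(2Q(r))$.

For the converse, let $\nu$ be the measure on $[0,1]$ with $\nu([\theta,1])=1/B(\theta)$. By Fubini's theorem, $Q(r)=\int r\dd\nu$. A mechanism attaining $r$ is safe, so Theorem~\ref{thm:frontier} gives a random $T$ with
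\[
r(\gamma)\le O(\opt)+\tfrac32\gamma\mu+\tfrac32\,\E\bigl[W(T)\,\ind\{T\ge T_\gamma\}\bigr].
\]
We integrate each term against $\nu$.
\begin{itemize}
\item We have $\int\opt\dd\nu=1$.
\item For fixed $T$ with $W(T)>0$, the set $\{\gamma:T\ge T_\gamma\}$ is empty or an interval $[\theta,1]$. In the latter case $W(T)\le W(T_\theta)\le B(\theta)$. So $W(T)\ind\{T\ge T_\gamma\}$ has integral at most $1$.
\item We have $\int\gamma\mu\dd\nu=\mu\int_0^1\mathrm{d}\theta/B(\theta)$. The range $\theta\le1/K$ contributes at most $1$. For $\theta\ge1/K$, we have $T_\theta\le\mu(1+K)$. Lemma~\ref{lem:tail} then gives $B(\theta)\ge\opt\cdot\max\{1,K-\ln(K+K^2)\}\ge\mu/10$.
\end{itemize}
Thus $Q(r)=O(1)$.

\emph{Part (iii).} By part (i), the benchmark is $\Theta(B(\gamma))$. Apply part (ii) to multiples of $B$, and note that $Q(B)=1+\ln(B(1)/B(0))=1+\ln(1+K)$.
\end{proof}

\subsection{Ex Post Individual Rationality}\label{sec:expost}

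In $M_T$, a truthful buyer may end up paying more than her value. This cannot be avoided. Call a mechanism \emph{ex post individually rational} if the option $o(v)$ selected by each value $v$ satisfies $v\,x_{o(v)}(s)\ge p_{o(v)}(s)$ for every $s$.

\begin{proposition}\label{prop:expost}
Even if the seller knows $\gamma$ and can subsidize, every ex post individually rational mechanism has $\Rev_\gamma\le\gamma\mu+(2+\ln K)\,\opt$. Such mechanisms therefore guarantee no more than a $\gamma$ fraction of the surplus.
\end{proposition}

\begin{proof}
Let $y(t)=\sup_{v\le t}X_{o(v)}$, let $Y$ be as in \eqref{eq:cdf}, and let $\delta=1/K$. A buyer of value $w\ge v$ who selects $o(v)$ has $h_{o(v)}(w)\ge0$, so her utility is at least $(1-\gamma)(w-v)X_{o(v)}$. Her optimal utility is thus at least $(1-\gamma)(1-\delta)\,w\,y(\delta w)$. It follows that
\[
\pi_\gamma(w)\le\gamma w+\delta w+w\,\bigl(y(w)-y(\delta w)\bigr).
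\]
By \eqref{eq:cdf} and Lemma~\ref{lem:tail}, the last term has expectation at most
\[
\E[w\,\ind\{Y\le w\le Y/\delta\}]\le(1+\ln K)\,\opt .
\]
Since $\delta\mu=\opt$, the bound follows. Letting $K\to\infty$ gives the second claim.
\end{proof}

\section{Arbitrary Signals and Many Buyers (Theorem~\ref{thm:general})}\label{sec:general}

\subsection{Arbitrary Signals}

Here $\mathcal I$ is any $\sigma$-field with respect to which $v$ is measurable, and atoms are allowed. The hypothesis $\E[s\mid\mathcal I]\ge\gamma v$ holds, for example, whenever $\P[s\ge v\mid\mathcal I]\ge\gamma$. The errors of the signal may depend on $v$ in any way, subject to $\E[s]\le\E[v]$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Let $\ell=\ln\frac1{\gamma\rho}$, so that $\rho(1+\ell)=1$. The seller draws a markup $\lambda$ from the density $1/(\ell\lambda)$ on $[\rho,1/\gamma]$. He announces $\lambda$ and offers the item at the concealed price $\lambda s$.

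Put $m=\E[s\mid\mathcal I]$. The buyer accepts when $\lambda m\le v$, and then pays $\lambda m$ in expectation. Because $v\le m/\gamma$, her payment averaged over $\lambda$ is
\[
\frac1\ell\int_\rho^{1/\gamma}m\,\ind\{\lambda m\le v\}\dd\lambda=\frac{(v-\rho m)^+}{\ell}.
\]
Since $\E[m]\le\E[v]$, the revenue is at least $(1-\rho)\E[v]/\ell=\rho\,\E[v]$.

For tightness, let $s\equiv1$, and let $v\in[\rho,1/\gamma]$ satisfy $\P[v\ge t]=\rho/t$ on this interval. Then $\E[v]=\rho(1+\ell)=1$, and both hypotheses hold. The signal is constant, so no mechanism earns more than the monopoly revenue $\rho$.
\end{proof}

\subsection{Combinatorial Auctions}

There are $n$ buyers and a finite set of feasible allocations $(A_1,\dots,A_n)$. This set is closed under replacing any bundle by $\emptyset$. Buyer $i$'s type $t_i$ is an arbitrary nonnegative valuation with $t_i(\emptyset)=0$. Let $\SW(t)$ be the optimal welfare, assumed integrable. The seller privately holds a prediction $\hat t_i$ of each type.

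In part (ii), types may be correlated, and we make two assumptions for each $i$:
\begin{itemize}
\item \emph{Calibration.} The profile $(\hat t_i,t_{-i})$ has the same distribution as $t$.
\item \emph{Reliability.} Conditional on $t$ and on whatever else buyer $i$ knows, $\hat t_i=t_i$ with probability at least $\gamma$.
\end{itemize}
In part (iii), the pairs $(t_i,\hat t_i)$ are independent across buyers. The prediction $\hat t_i$ equals $t_i$ with probability $\gamma_i$, and otherwise it is a fresh draw from the prior of $t_i$. Buyer $i$ knows $\gamma_i$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii) and (iii)]
Let $w_i(t)=\SW(t)-\SW(0,t_{-i})\ge0$. The seller collects bids $b$, and computes the VCG allocation $A_i$ and the VCG payments $p_i\ge0$. He shows the bids to all buyers. He then sells buyer $i$ a \emph{ticket}, which is the right to receive $A_i$ at price $p_i$. A buyer who does not use a ticket receives nothing, and the other bundles are unaffected.

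With probability $\delta$ the ticket is free. Otherwise it is sold by a single-buyer mechanism that uses the private signal $s_i=w_i(\hat t_i,b_{-i})$. The rules of that mechanism will not depend on $b_i$.

\paragraph{Incentives.}
For any $b_{-i}$, the ticket is worth $t_i(A_i)-p_i\le w_i(t_i,b_{-i})$, with equality when $b_i=t_i$. Her bid affects neither $s_i$ nor the menu, and her optimal utility from a menu is nondecreasing in the value of the object sold. So truthful bidding is optimal against every $b_{-i}$.

\paragraph{Revenue.}
Under truthful bidding, $\sum_i(p_i+w_i(t))=\SW(t)$. If each ticket sale earns at least $\beta\,\E[w_i(t)]$, the total revenue is at least
\[
\delta\sum_i\E[p_i]+(1-\delta)\beta\sum_i\E[w_i(t)]\ge\min\{\delta,(1-\delta)\beta\}\cdot\E[\SW(t)].
\]

For part (ii), calibration gives $\E[s_i]=\E[w_i(t)]$. Reliability gives that buyer $i$'s conditional expectation of $s_i$ is at least $\gamma\,w_i(t)$. By part (i) we may take $\beta=\rho$, and we set $\delta=\rho/(1+\rho)$.

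For part (iii), sell the ticket by $M^*$, using the distribution of $w_i(t_i,b_{-i})$ over $t_i$ as the prior. (If its mean is zero, give the ticket away.) This distribution may have atoms. We therefore require each guess or bid to name a type as well as a number. It counts as a match only if the type equals $\hat t_i$ and the number equals $s_i$. Since the prior on types is atomless, a hallucination matches with probability zero. This is the only use of atomlessness in Lemma~\ref{lem:threshold} and in the analysis of $M^*$, and \eqref{eq:lie} still gives the cost of every untruthful bid. As $\alpha$ is nondecreasing, we may take $\beta=\alpha(\min_i\gamma_i)$.
\end{proof}

\section{Conclusion}

A private signal that is right with small probability $\gamma$ is worth a $(1+o(1))/\ln(1/\gamma)$ fraction of the surplus in the worst case, and the seller need not know $\gamma$ to collect it. For each prior, essentially his only decision is the distribution of a minimum bid above which the signal audits the buyer. Both concealment and interim participation are necessary for this gain.

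We close with three open questions.
\begin{itemize}
\item Theorem~\ref{thm:law} determines the reciprocal of the optimal fraction up to an additive $O(\ln\ln(1/\gamma))$. What is the second-order term?
\item The additive term in Theorem~\ref{thm:frontier} hides constant-factor effects when the mean is comparable to the monopoly revenue. Is there an exact description of the revenue curves in that regime, extending the two-point frontier of~\cite{TTW26}?
\item For combinatorial auctions we prove only worst-case guarantees. What replaces the random threshold in a prior-by-prior characterization?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBHM08} M.-F. Balcan, A. Blum, J. Hartline, and Y. Mansour. Reducing mechanism design to algorithm design via machine learning. \emph{Journal of Computer and System Sciences}, 2008.

\bibitem{BPS23} M.-F. Balcan, S. Prasad, and T. Sandholm. Bicriteria multidimensional mechanism design with side information. In \emph{NeurIPS}, 2023. arXiv:2302.14234.

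\bibitem{Carrasco18} V. Carrasco, V. Farinha Luz, N. Kos, M. Messner, P. Monteiro, and H. Moreira. Optimal selling mechanisms under moment conditions. \emph{Journal of Economic Theory}, 2018.

\bibitem{CM88} J. Cr\'emer and R. McLean. Full extraction of the surplus in Bayesian and dominant strategy auctions. \emph{Econometrica}, 1988.

\bibitem{DG91} D. Demougin and D. Garvie. Contractual design with correlated information under limited liability. \emph{RAND Journal of Economics}, 1991.

\bibitem{FHL21} Y. Feng, J. Hartline, and Y. Li. Revelation gap for pricing from samples. In \emph{STOC}, 2021.

\bibitem{FHHK21} H. Fu, N. Haghpanah, J. Hartline, and R. Kleinberg. Full surplus extraction from samples. \emph{Journal of Economic Theory}, 2021.

\bibitem{FLLT18} H. Fu, C. Liaw, P. Lu, and Z. G. Tang. The value of information concealment. In \emph{SODA}, 2018.

\bibitem{GS06} R. Gary-Bobo and Y. Spiegel. Optimal state-contingent regulation under limited liability. \emph{RAND Journal of Economics}, 2006.

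\bibitem{LS94} T. Lewis and D. Sappington. Supplying information to facilitate price discrimination. \emph{International Economic Review}, 1994.

\bibitem{LMM25} I. Lobel, H. Moreira, and O. Mouchtaki. Randomly wrong signals: Bayesian auction design with ML predictions. arXiv:2502.08792, 2025.

\bibitem{LRS22} G. Lopomo, L. Rigotti, and C. Shannon. Uncertainty and robustness of surplus extraction. arXiv:1811.01320, 2018.

\bibitem{LV21} T. Lykouris and S. Vassilvitskii. Competitive caching with machine learned advice. \emph{Journal of the ACM}, 2021.

\bibitem{MR92} R. P. McAfee and P. Reny. Correlated information and mechanism design. \emph{Econometrica}, 1992.

\bibitem{Myerson81} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.

\bibitem{PK17} M. P{\i}nar and C. K{\i}z{\i}lkale. Robust screening under ambiguity. \emph{Mathematical Programming}, 2017.

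\bibitem{RS88} M. Riordan and D. Sappington. Optimal contracts with public ex post information. \emph{Journal of Economic Theory}, 1988.

\bibitem{Robert91} J. Robert. Continuity in auction design. \emph{Journal of Economic Theory}, 1991.

\bibitem{TTW26} Z. G. Tang, Y. Tao, and S. Wang. Optimal pricing with unreliable signals. arXiv:2604.02758, 2026.

\bibitem{TTWinformed} Z. G. Tang, Y. Tao, and S. Wang. Pricing with an informed buyer. arXiv:2602.18038, 2026.

\end{thebibliography}

\end{document}
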